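# Non-Price Equilibria Need Not Exist, and Their Existence Is Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a market of indivisible items has no clearing prices, one can sell the items by simultaneous first price auctions and predict a mixed Nash equilibrium. Hassidim, Kaplan, Mansour and Nisan showed that such an equilibrium exists if the tie-breaking rule is tailored to the valuations, and conjectured that approximate equilibria exist under every rule. We refute this for both standard rules, uniformly random tie-breaking and fixed priority. Under the uniform rule there is a market with three XOS bidders and complete information that has no $\epsilon$-equilibrium for some $\epsilon>0$. Two bidders never suffice for this. We then show that the markets that do have an equilibrium cannot be recognized. For a fixed number of bidders and items, no algorithm distinguishes markets with an exact mixed equilibrium from markets with no $\epsilon$-equilibrium for some $\epsilon>0$.

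## 1 Introduction

### 1.1 Motivation

What happens in a market that prices cannot clear? Hassidim, Kaplan, Mansour and Nisan [6] proposed to view the market as a game in which every item is sold by its own first price auction. Pure equilibria of this game are the Walrasian equilibria [1, 6], so mixed equilibria are the natural extension of price equilibria. Their welfare is now well understood for complement-free bidders: the price of anarchy is $e/(e-1)$ for XOS valuations and $2$ for subadditive ones [4, 5, 15].

These results describe equilibria without showing that there are any. Bids form a continuum and utilities jump at ties, so Nash's theorem does not apply. Using a theorem of Simon and Zame [13], the authors of [6] obtain an equilibrium for *some* tie-breaking rule, but that rule depends on the valuations. They conjecture that $\epsilon$-equilibria, and perhaps exact ones, exist under every rule, and they list existence as an open problem. Later papers avoid the question by discretizing the bids [3, 5].

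We show that the conjecture is false, and that the existence question has no algorithmic answer.

### 1.2 Our Model

We use the model of [6]. Bidders have monotone valuations and quasi-linear utilities, and information is complete. We consider the two *standard* tie-breaking rules. The *uniform* rule gives each item to a random highest bidder. The *priority* rule gives it to the highest bidder with the lowest index. An $\epsilon$-equilibrium is a profile of mixed strategies from which no bidder can gain more than $\epsilon$.

### 1.3 Non-Existence

**Theorem.** Under the uniform rule there is a market with three bidders that has no $\epsilon$-equilibrium for some $\epsilon>0$. Under the priority rule there is one with four bidders. In both cases the valuations can be taken to be XOS. Every market with two bidders has an $\epsilon$-equilibrium for every $\epsilon>0$.

So in these markets every equilibrium on every finite grid of bids, however fine, leaves some bidder a fixed gain from bidding off the grid.

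It is tempting to argue that a deviation can be rounded up to the grid at little cost. This fails because winning an item at a positive price can hurt, depending on what else one wins. In our market some bidders want to bid above one group of rivals but below each other, and the rivals want to stay below them. Each then tries to make the lowest bid above a threshold, and there is no such bid.

Known positive results, such as the invariance to tie-breaking of Jackson and Swinkels [9], concern other classes of auctions. The introduction of [7] quotes approximate existence under every rule as a result of [6]. The arXiv version of [6] only conjectures it, and the theorem shows that it does not hold.

Games without approximate equilibria go back to Sion and Wolfe [14]. Auctions with private signals and interdependent values can lack exact equilibria, as shown by Jackson, Simon, Swinkels and Zame [8] and by Lauermann and Speit [11]. The undercutting effect that we use is in the spirit of their examples. We strengthen it to exclude approximate equilibria, and we produce it with no private signals at all. The bidders' own randomization supplies the signals, through a variant of the AND-OR game of [6, 7].

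### 1.4 Undecidability

A linear program decides whether a Walrasian equilibrium exists [2]. Our main result is that no criterion of any computable kind does this for mixed equilibria.

**Theorem.** Fix a standard rule. There are constants $n^*$ and $m^*$ such that no algorithm, given a market with $n^*$ bidders, $m^*$ items and rational values, distinguishes between the following two cases:

1. The market has an exact mixed Nash equilibrium.
2. For some $\epsilon>0$, the market has no $\epsilon$-equilibrium.

Counter machines have been used to prove undecidability for games with infinitely many rounds [16], and encoding a computation by affine maps of the plane is also standard [10]. Our game has a single round. The whole run of the machine is stored in the correlation between the prices of pairs of items. One bidder, the tester, can make a profit unless these correlations describe an infinite run. If he ever enters, he switches on a copy of the market that has no equilibrium.

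### 1.5 Open Problems and Future Work

We do not know whether submodular bidders always have approximate equilibria, or whether three bidders do under the priority rule. We treat only the two standard rules. It remains open whether one market can defeat every rule that resolves each item separately. Our constants are far from optimal, and it would be interesting to know for how few bidders existence is already undecidable.

## 2 Model

Each bidder $i$ has a monotone valuation $v_i$ with $v_i(\emptyset)=0$, and submits a real bid $b_{ij}\ge0$ on each item $j$. The *price* $p_j$ is the highest bid on $j$. For each item, an order of the bidders is drawn independently of the bids and of the other orders. The item goes to the first highest bidder in this order. The order is uniformly random under the uniform rule, and is $1,2,\dots$ under the priority rule. A bidder who wins the set $S$ has utility $v_i(S)-\sum_{j\in S}p_j$.

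We evaluate a deviation against the same bids of the others and the same orders. To *lower* a bid $b$ to $x$ is to replace it by $\min(b,x)$. To *raise* it to $x$ is to replace it by $\max(b,x)$. A bidder who raises his bid on $j$ to $x$ keeps $j$ if he had it, gets it if $p_j<x$, and pays at most $\max(p_j,x)$ for it. We write $E[X;A]$ for $E[X\mathbf 1_A]$.

**Lemma 2.1.** Consider an $\epsilon$-equilibrium and an item $j$ with price $p$.

- (a) If the marginal value of $j$ to bidder $i$ never exceeds $x$, then $E[(p-x)^+;\ i\text{ wins }j]\le\epsilon$.
- (b) For all $i$ and $x$, $\Pr[b_{ij}>x]\Pr[p\le x]\le\Pr[i\text{ wins }j,\ p>x]$.
- (c) If two bidders always have marginal value at least $\rho$ for $j$, then $E[(\rho-p)^+]\le3\sqrt{\epsilon\rho}$.

**Proof.** For (a), let $i$ lower his bid to $x$. He gains at least $p-x$ whenever he won at a price $p>x$, and nothing else changes.

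For (b), the other bids are all at most $x$ with probability at least $\Pr[p\le x]$, independently of $b_{ij}$.

For (c), let $G(x)=E[(x-p)^+]$. Let each of the two bidders in turn raise his bid to $x<\rho$. When $p<x$, a bidder who was winning pays $x-p$ more, and one who was losing gains at least $\rho-x$. At least one of them was losing. When $p\ge x$, neither is hurt. Hence
$$(\rho-x)\Pr[p<x]-G(x)\le2\epsilon .$$
The left side is almost everywhere the derivative of $(\rho-x)G(x)$, and $G(0)=0$. So $tG(\rho-t)\le2\epsilon\rho$ for $0<t\le\rho$. Now use $G(\rho)\le t+G(\rho-t)$ with $t=\sqrt{2\epsilon\rho}$. If this $t$ exceeds $\rho$, the claim is trivial. ∎

## 3 Two Bidders

The following simple argument explains why our examples need a third bidder.

**Theorem 3.1.** Under either standard rule, every market with two bidders has an $\epsilon$-equilibrium for every $\epsilon>0$.

**Proof.** Let there be $m$ items, let $\mu$ bound all marginal values, and let $t>0$. Restrict bidder 1 to the odd multiples of $t$ and bidder 2 to the even multiples, including $0$, up to $\mu+2t$. Take a Nash equilibrium of this finite game.

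Consider any deviation in the unrestricted game. Lowering its bids to $\mu$ does not hurt. For bidder 1, raising its bids to $t$ then costs at most $mt$, by monotonicity. Now condition on the tie-breaking orders. Each bid of the deviator can be moved by at most $t$ to a point of his own grid that beats exactly the same points of the opponent's grid. So the deviation gains at most $2mt$. ∎

## 4 A Market Without Equilibrium

In this section $n=3$ under the uniform rule and $n=4$ under the priority rule. For use in Section 5, every game here also has a *dummy* bidder $0$. He has no value for anything and is last in every tie-breaking order. A dummy who bids zero has no effect, so the results also hold without him.

### 4.1 The Undercutting Game

We start with an auxiliary first price auction of one item, with private types. Bidder $i\in\{1,\dots,n\}$ has a type $s_i\in\{0,1\}$. Types are independent, and each type has probability at least $1/10$.

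Let $h$ be a large integer. Put $h_1=h_2=h^2$, and $h_i=h$ for $i\ge3$. The value $W_i(s)$ of bidder $i$ is $0$ if some other bidder has type 1. Otherwise,
$$W_i(s)=\begin{cases}h_i&\text{if }s_i=1,\\ 1&\text{if }s_i=0\text{ and }i\le2,\\ 0&\text{if }s_i=0\text{ and }i\ge3.\end{cases}$$
Gains from deviations are measured ex ante.

**Lemma 4.1.** There are $h$ and $\epsilon_1>0$ such that, for every such type distribution, the undercutting game has no $\epsilon_1$-equilibrium.

**Proof.** Consider an $\epsilon$-equilibrium. We take $h$ large and then $\epsilon$ small. Here $O(\cdot)$ hides absolute constants, and $o(1)$ tends to $0$ with $\epsilon$ for fixed $h$, uniformly over type distributions.

Let $L_i$ and $H_i$ be the bids of types 0 and 1 of bidder $i$, and let $L_0$ be the dummy's bid. We may take all of these to be independent. Call $L_0,\dots,L_n$ the *low* bids, and call the low bids other than $L_1,L_2$ *idle*. Let $L=\max(L_1,L_2)$, and let $\bar L$ be the largest low bid.

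Write $e$, $e_i$ and $e_{ik}$ for the type profiles in which nobody, only $i$, and only $i$ and $k$ have type 1. Each has probability at least $10^{-4}$. As in Lemma 2.1(a), idle bids pay $o(1)$ in expectation, and a low bid wins at a price of at least $2$ with probability $o(1)$.

*Step 1: type 1 outbids type 0.* Say that $i$ *yields* to $k$ if $k$ precedes $i$ in the order with probability at least $1/2$. Every $i\ge3$ yields to both 1 and 2. Under the uniform rule, 1 and 2 also yield to each other.

Let type 1 of bidder $i$ raise his bid to $2$. This costs at most $2$, and in profile $e_i$ he then wins with probability $1-o(1)$. So in equilibrium he loses in $e_i$ with probability $O(1/h_i)+o(1)$. Hence, if $i$ yields to $k\in\{1,2\}$,
$$\Pr[H_i\le L_k]=O(1/h_i)+o(1).\tag{1}$$

*Step 2: a threshold.* Let $\alpha=h^{-1/2}$, and choose $z$ with $\Pr[L>z]\le\alpha\le\Pr[L\ge z]$. By (1) and independence,
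$$\Pr[H_i\le z]=O(\alpha)+o(1)\qquad\text{for } i\ge3.\tag{2}$$

We claim that $z\ge c_0:=10^{-5}$. Suppose not. In profile $e$, an idle bid wins whenever the largest idle bid is at least $c_0$ and $L\le z$. So idle bids reach $c_0$ with probability $o(1)$. Let $\pi=\Pr[e]\ge10^{-4}$. By bidding $c_0$, type 0 of either bidder 1 or bidder 2 would earn at least $\pi(1-\alpha)-c_0-o(1)$ ex ante. But these two types together earn at most $\pi$, a contradiction.

Since $z\ge c_0$, the same reasoning shows that idle bids exceed $z$ with probability $o(1)$.

*Step 3: low bids stay below the high ones.* Let $\mu_i$ be a median of $H_i$, and fix $i\ge3$. By (2), $\mu_i>z$. We claim that
$$\Pr[\bar L\ge\mu_i]=o(1).\tag{3}$$
Choose $z'\in(z,\mu_i)$ so close to $z$ that (2) also holds for $z'$. Let type 0 of bidder $k\in\{1,2\}$ replace every bid $b\ge\mu_i$ by $z'$, and condition on such a bid $b$.

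- In profile $e$ he loses at most $1$, and only if another low bid exceeds $z$. This has probability at most $\alpha+o(1)$.
- In profile $e_i$ his value is $0$. He used to win and pay $b\ge c_0$ with probability at least $1/4-O(\alpha)-o(1)$, because $i$ yields to him. He now wins with probability $O(\alpha)+o(1)$, and pays less.
- In all other profiles his value is $0$ and he pays no more than before.

His conditional gain is at least a positive absolute constant. So such bids have probability $o(1)$, which proves (3).

*Step 4: undercutting.* Let $i\ne k$ and $x>0$. Let type 1 of bidder $i$ replace every bid of at least $x$ by a bid just below $x$. In profile $e_{ik}$ he saves at least $x$ whenever he was winning and $H_k\ge x$. He can be hurt only in profile $e_i$, and only when a low bid reaches his new bid. Letting the new bid tend to $x$ gives
$$x\cdot\Pr[\,i\text{ wins and }H_k\ge x\mid e_{ik}]=O\big(h_i\Pr[\bar L\ge x]\big)+o(1).\tag{4}$$
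Suppose that $x>z$ and $\Pr[\bar L\ge x]=o(1)$. Adding (4) for $(i,k)$ and for $(k,i)$ gives
$$\Pr[H_i\ge x]\Pr[H_k\ge x]=o(1).\tag{5}$$

If $n=4$, take $x=\min(\mu_3,\mu_4)$ and $\{i,k\}=\{3,4\}$. By (3) we may apply (5), but its left side is at least $1/4$. This is a contradiction.

Now let $n=3$, so that the rule is uniform. By (3) and (5), $\Pr[H_k\ge\mu_3]=o(1)$ for $k=1,2$. Choose $k\in\{1,2\}$ with the larger median, and let $x=\mu_k$. By (1),
$$\Pr[L_2\ge x]\le2\Pr[H_1\le L_2]=O(h^{-2})+o(1),$$
and likewise for $L_1$. Thus $\Pr[L\ge x]<\alpha$, so $x>z$, and so $\Pr[\bar L\ge x]=O(h^{-2})+o(1)$.

With probability at least $1/4-o(1)$ we have $H_3\ge\mu_3>H_k\ge x$ and $\bar L<\mu_3$. Bidder 3 then wins in $e_{3k}$. So (4) with $i=3$ gives $c_0/4\le O(1/h)+o(1)$, again a contradiction. ∎

### 4.2 The Coin Game

Next we force a bidder to toss a coin whose outcome affects what all the others win. One of the $n$ bidders is the *owner*, and the other $d=n-1$ are *observers*. There are two disjoint bundles $A_0$ and $A_1$ of $d$ items each. Each observer has one designated item in each bundle, his *flag*. Let $N$ be a large integer and $c=1/N$.

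- The owner has value $N^2$ if he gets all of $A_0$ or all of $A_1$, and $0$ otherwise.
- Each observer has value $N$ for every item he gets, and a further $c$ for each of his own flags.
- One observer, the AND bidder, has a bonus of $1$ if he gets both of his flags, $g_0\in A_0$ and $g_1\in A_1$.

Let $s=1$ if the owner bids more on $g_1$ than on $g_0$, and $s=0$ otherwise.

**Lemma 4.2.** Let $N\to\infty$, and consider $\epsilon$-equilibria of the coin game with $\epsilon=O(N^{-10})$. For large $N$, each value of $s$ has probability at least $1/10$. With probability $1-o(1)$, the owner gets exactly $A_s$ and every observer gets exactly his flag in $A_{1-s}$.

**Proof.** In this proof, bids and prices are *net*, that is, reduced by $N$. By Lemma 2.1(c), the negative part of each net price has expectation $O(N^{-4})$.

*Step 1: the owner buys one bundle.* Let the owner raise his bids on $A_0$ to net $3$ and make the zero bid on $A_1$. All other bidders have marginal values at most $N+2$. By Lemma 2.1(a), he then gets $A_0$ with probability $1-O(\epsilon)$. His expected net payment for $j\in A_0$ is at most $3+E[p_j^+;\text{ he wins }j]+O(\epsilon)$.

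Comparing with the equilibrium, in which he wins the set $S$, gives
$$E\big[N^2\cdot\mathbf 1\{S\text{ contains no bundle}\}+N(|S|-d)\big]\le3d+o(1).$$
The quantity in brackets is $0$ if $S$ is a bundle. It is at least $N$ if $S$ properly contains a bundle, and at least $N^2-dN$ otherwise. So $S$ is a bundle with probability $1-O(1/N)$, and $S$ contains no bundle with probability $O(N^{-2})$.

*Step 2: the others win only at low prices.* The AND bidder thus collects his bonus with probability $O(N^{-2})$. Apart from this bonus, every non-owner has marginal values at most $N+c$. The proof of Lemma 2.1(a) therefore gives $E[(p_j-c)^+;\text{ a non-owner wins }j]=O(N^{-2})$. So a non-owner wins $j$ at a net price of at least $2c$ with probability $O(1/N)$.

*Step 3: the owner pays.* Let $x$ be the owner's net bid on $g_s$, and let $u\in[2c,1/2]$. Let the AND bidder raise his bids on $g_0$ and $g_1$ to net $u$. Apart from the bonus, this costs him at most $2u+o(1)$. By Step 2, he then collects the bonus with probability at least $\Pr[x<u]-o(1)$. Hence $\Pr[x<u]\le2u+o(1)$.

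In particular $x\ge2c$ with probability $1-o(1)$. By Steps 1 and 2, $S=A_s$ with probability $1-o(1)$. The owner's expected net payment is at least $\int_0^{1/2}(1-2u)\,du-o(1)$. So his utility is at most
$$N^2-dN-1/4+o(1).\tag{6}$$

*Step 4: the owner uses both bundles.* Suppose that $\Pr[s=r]\le1/10$. By Steps 2 and 3, each item of $A_r$ has net price at most $2c$ with probability at least $9/10-o(1)$. By Lemma 2.1(a) and (b), a non-owner's net bid on such an item exceeds $2c$ with probability $O(\epsilon/c)$. The only possible exception is the AND bidder's bid on $g_r$.

Let him replace every net bid of at least $1/5$ on $g_r$ by $3c$. Given such a bid, with probability at least $9/10-o(1)$ all other net bids on $g_r$ are at most $2c$, and he saves at least $1/5-3c$. Otherwise he loses at most $4/5+c$. His conditional gain is at least $1/10-o(1)$, so such bids have probability $O(\epsilon)$.

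The owner can now bid net $1/5$ on $g_r$, net $3c$ on the rest of $A_r$, and nothing elsewhere. This gives him $N^2-dN-1/5-o(1)$, contradicting (6).

*Step 5: observers get their flags.* Fix a flag of observer $k$. Call every bidder other than $k$ and the owner a third party, and let $\tau=N^{-4}$. By Lemma 2.1(a), a third party wins the flag at a net price of at least $\tau$ with probability $O(\epsilon/\tau)=o(1)$.

Let $k$ raise his bid on the flag to net $\tau$. This costs him $O(N^{-4})$ in expectation where he already won. It gains at least $c-\tau$ whenever a third party won below $\tau$. So that event also has probability $o(1)$. Together with Step 3, this proves the lemma. ∎

### 4.3 The Market

The market $K$ consists of $n$ coin games on disjoint items, one owned by each bidder, and one more item $*$. It has 13 items when $n=3$ and 25 items when $n=4$.

From a set $S$, bidder $k$ reads off a type profile $t^k(S)$ as follows.

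- His own type is 1 if and only if $S$ contains the bundle $A_1$ of his own coin.
- The type of $i\ne k$ is 1 if and only if $S$ contains $k$'s flag in the bundle $A_0$ of $i$'s coin.

His value for $S$ is the sum of his values in the coin games, plus $N^{-10}W_k(t^k(S))$ if $*\in S$. Here $h$ is fixed as in Lemma 4.1.

These valuations are monotone for large $N$. An item of another bidder's coin adds at least $N$, which outweighs any change in the last term. An item of his own coin can only switch $k$'s type from 0 to 1, which does not decrease $W_k$.

**Proposition 4.3.** For large $N$, the market $K$, with or without the dummy, has no $\epsilon_0$-equilibrium for $\epsilon_0=N^{-11}$.

**Proof.** Suppose that it has one for arbitrarily large $N$. The bids in each coin game form an $O(N^{-10})$-equilibrium of that game. Let $s_i$ be the bit of Lemma 4.2 for the coin of bidder $i$. It is a function of his own bids, so these bits are independent. With probability $1-o(1)$, every bidder reads off exactly the profile $s$.

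The pairs $(s_i,N^{10}b_{i*})$ define strategies in the undercutting game. Any deviation there can be made in $K$ without changing the coin bids. Its gain in $K$, multiplied by $N^{10}$, differs from its gain in the undercutting game by $o(1)$. So we get an $o(1)$-equilibrium of the undercutting game, contradicting Lemma 4.1. ∎

From now on $N$ is fixed. Let $M_K$ be the set of items of $K$, and let $\bar v$ be its largest value.

**Theorem 4.4.** There is a market with XOS valuations that has no $\epsilon$-equilibrium for some $\epsilon>0$. It has three bidders under the uniform rule and four under the priority rule.

**Proof.** We use the standard device of adding a large constant. Add $T$ new items to $K$. Let $C=|M_K|\bar v$, and let $v_i'(S)=v_i(S\cap M_K)+C$ for $S\neq\emptyset$.

To see that $v_i'$ is XOS, we need for each nonempty $S$ an additive function that lies below $v_i'$ and equals it on $S$. If $U=S\cap M_K$ is nonempty, spread $v_i'(S)$ evenly over $U$. A proper subset of $U$ then gets at most $(1-1/|M_K|)(\bar v+C)\le C$. If $U$ is empty, put $C$ on one item of $S$.

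In an $(\epsilon_0/2)$-equilibrium, the expected revenue is at most $R=n(C+\bar v+\epsilon_0)$. So some new item has expected price at most $R/T$. A bid of $\epsilon_0/4$ wins it with probability at least $1-4R/(T\epsilon_0)$. For large $T$, any bidder can therefore secure the constant $C$ at an expected loss of at most $\epsilon_0/2$, whatever he bids on $M_K$. The bids on $M_K$ then form an $\epsilon_0$-equilibrium of $K$, which is impossible. ∎

## 5 Undecidability

A two-counter machine has finitely many states. In each non-halting state it either increments a counter, or tests a counter, decrements it if it is positive, and branches on the result. Minsky [12] showed that there is a fixed such machine for which it is undecidable whether it halts from the counter values $(x,0)$. We fix this machine.

**Theorem 5.1.** Fix a standard rule. There are constants $n^*,m^*$ and an algorithm that maps each integer $x\ge0$ to a market with $n^*$ bidders, $m^*$ items and rational values, such that:

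1. If the machine does not halt on $x$, the market has an exact mixed Nash equilibrium.
2. If the machine halts on $x$, then for some $\epsilon>0$ the market has no $\epsilon$-equilibrium.

### 5.1 Cells and Tests

A *cell* has four bidders and twelve items. The bidders are the vertices of a complete graph, and the items are the edges of two copies of this graph. A bidder has value $P$ for each edge incident to him. He has a further value of $3$ for each copy in which he gets all three of his edges. The constant $P>0$ is chosen later. *Net* bids and prices on cell items are reduced by $P$.

Each copy is a shifted and scaled instance of the single-minded game of [6, Section 5.2]. In its equilibrium, each bidder draws a number with distribution function $\sqrt u$ on $[0,1]$, and makes it his net bid on his three edges. He makes the zero bid on all other items. Indeed, net bids $u_1,u_2,u_3\in[0,1]$ then earn
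$$3\sqrt{u_1u_2u_3}-\textstyle\sum_j u_j^{3/2}\le0,$$
with equality when they are equal, and bids outside $[0,1]$ do no better. Every net price is uniform on $[0,1]$.

Values are additive across the two copies. So this remains an equilibrium however a bidder correlates his two numbers. We use this freedom as memory.

Consider a collection of at least three cells. A random vector $p\ge0$ of net prices is *admissible* if different cells are independent and the expected sum of the net prices in each cell is at most $6$.

A *test* is a rational-valued function $g$ on the subsets of some set $J$ of cell items. The vector $p$ *passes* the test if, for all $y\in[0,\infty)^J$,
$$U_g(y):=E\big[g(\{j\in J:p_j\le y_j\})\big]-\sum_{j\in J}y_j\Pr[p_j\le y_j]\ \le\ 0 .$$
When prices are uniform on $[0,1]$, it suffices to check $y\in[0,1]^J$, and the last sum is $\sum_jy_j^2$.

For two items $j,j'$ in different cells, the *pair test* has $g(\{j,j'\})=2$ and $g=0$ on the other subsets of $\{j,j'\}$.

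**Lemma 5.2.** An admissible vector passes all pair tests if and only if every price is uniform on $[0,1]$.

**Proof.** For uniform prices, $U_g=-(y_j-y_{j'})^2\le0$.

Conversely, let $F_j$ be the distribution function of $p_j$, and let $Q_j(s)=\min\{y:F_j(y)\ge s\}$ for $0<s<1$. Take $y=Q_j(s)$ and $y'=Q_{j'}(s)$, and divide $U_g\le0$ by $F_j(y)F_{j'}(y')$. This gives
$$2\le\frac{y}{F_{j'}(y')}+\frac{y'}{F_j(y)}\le\frac{Q_j(s)+Q_{j'}(s)}{s}.$$

Split the items of any three cells into twelve triples, each with one item from every cell. In each triple the three quantile functions sum to at least $3s$. Integrating, the expected total price is at least $18$, which is the most that admissibility allows. So in every triple the three pair inequalities are tight for almost all $s$. Hence $Q_j(s)=s$. ∎

In each cell $q$, *mark* the two copies $j_1,j_2$ of one edge. When prices are uniform, define
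$$D_q(y)=\Pr[p_{j_1}\le y_1,\ p_{j_2}\le y_2]-y_1y_2,\qquad y\in[0,1]^2 .$$

**Lemma 5.3.** Let $q\ne q'$ be cells, let $\beta,\beta'$ be rational, and let $R$ be a rational polynomial of degree at most 2. One can compute a test that an admissible vector with uniform prices passes if and only if
$$\Phi(y,y'):=\beta D_q(y)+\beta'D_{q'}(y')+R(y,y')\le0\qquad\text{for all }y,y'\in[0,1]^2 .$$
The test uses auxiliary items from other cells. Their number depends only on $\beta$, $\beta'$ and the quadratic part of $R$.

**Proof.** Write $u=(y,y')\in[0,1]^4$. Choose a rational $\sigma>0$ so small that the quadratic part of
$$\tilde R(u)=|u|^2+\sigma\big(R(u)-\beta u_1u_2-\beta'u_3u_4\big)$$
is diagonally dominant. This quadratic part is then a nonnegative rational combination of squares $\ell(u)^2$, where each $\ell$ has the form $u_j$ or $u_j\pm u_k$.

Write each coefficient as $a/b$, with integers $a\ge0$ and $b\ge4$. Then $(a/b)\ell^2$ is the sum of $ab$ copies of $(\ell/b)^2$. Each copy differs from $(\ell/b+1/2)^2$ by an affine function. Hence
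$$\tilde R=\ell_0+\sum_{r\ge1}\ell_r^2,$$
where all the $\ell_r$ are rational affine functions, and those with $r\ge1$ map $[0,1]^4$ into $[0,1]$.

Take one auxiliary item for each $r\ge1$. For a given set of items, let $\chi\in\{0,1\}^4$ indicate which of the four marked items it contains. Let $\xi_r$ indicate whether it contains the $r$-th auxiliary item. Define
$$g=\sigma(\beta\chi_1\chi_2+\beta'\chi_3\chi_4)+\ell_0(\chi)+\sum_{r\ge1}2\xi_r\ell_r(\chi).$$
Each $\xi_r$ is independent of $\chi$. So for thresholds $u$ on the marked items and $z_r\in[0,1]$ on the auxiliary items,
$$U_g=\sigma\Phi(u)-\sum_{r\ge1}\big(z_r-\ell_r(u)\big)^2 .$$
The maximum over the $z_r$ is $\sigma\Phi(u)$. ∎

### 5.2 Tests That Run a Machine

**Lemma 5.4.** From $x$ one can compute a collection of tests, where the numbers of tests and of cells do not depend on $x$, such that:

- (a) If the machine halts on $x$, no admissible vector passes all the tests.
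- (b) Otherwise, for every $P>0$, the cells have an equilibrium whose net prices are uniform on $[0,1]$ and pass all the tests.

**Proof.** Represent a counter value $a$ by the interval $2^{-a}[0.6,0.8]$, and the two counters by a box in the unit square. Turn the machine into a directed graph on its states. Each edge is labeled by an affine map $T$ that acts on one coordinate.

- An increment is an edge labeled $u\mapsto u/2$.
- A test has two outgoing edges. The edge $u\mapsto2u$ leads to the state that follows a successful decrement. The edge $u\mapsto u-1/2$ leads to a new state, from which an edge $u\mapsto u+1/2$ leads to the state that follows a zero.

Remove loops by inserting new states and identity maps. At each step of the run, the correct edge keeps the box inside the unit square. The other edge, if there is one, moves the box to distance at least $1/10$ from the square.

Number the steps of the run $k=x,x+1,\dots$, so that both counters are at most $k$ at step $k$. Let $q_k$ be the state at step $k$. Let $T_k$ be the map $(y_1,y_2)\mapsto(2^{-x}y_1,y_2)$ followed by the maps of the edges taken so far. The current box is $T_k([0.6,0.8]^2)$. Both slopes of $T_k$ lie in $[2^{-k},1]$, and the box lies in $[2^{-k}/10,\,0.8]^2$. Put
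$$o_k=T_k(0.7,0.7),\qquad a_k=10^{-6}\,16^{-k}.$$

Take one cell for each state, and enough further cells to supply auxiliary items. Use all the pair tests. Also use the tests of Lemma 5.3 for the following inequalities, over all $y,y'\in[0,1]^2$:
$$a_x-2D_{q_x}(y)-|y-o_x|^2\le0,\tag{7}$$
$$D_q(y)-32D_{q'}(y')-|y'-Ty|^2\le0\quad\text{for each edge from }q\text{ to }q'\text{ labeled }T,\tag{8}$$
$$D_q(y)\le0\quad\text{for each halting state }q.\tag{9}$$
Only the affine part of (7) depends on $x$, so the number of cells is fixed.

*Proof of (a).* An admissible vector that passes all the tests has uniform prices, by Lemma 5.2. By (7), $D_{q_x}(o_x)>0$. Applying (8) with $y=o_k$ and $y'=o_{k+1}$ shows by induction that $D_{q_k}(o_k)>0$ at every step. By (9), the run never reaches a halting state.

*Proof of (b).* Let $\phi(u)=\max\{0,\,1-100(u-0.7)^2\}$. This function is $20$-Lipschitz and vanishes outside $[0.6,0.8]$. Define $\psi_k$ by $\psi_k(T_ky)=\phi(y_1)\phi(y_2)$. Then $\psi_k$ takes values in $[0,1]$, vanishes outside the box of step $k$, and is $(30\cdot2^k)$-Lipschitz. Our target is
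$$D_q=\sum_{k:\,q_k=q}a_k\psi_k^2 .$$

We first check that these functions satisfy (7)–(9). Inequality (9) holds because the run does not halt. We have $1=\psi_x(o_x)^2\le2\psi_x(y)^2+1800\cdot4^x|y-o_x|^2$, and multiplying by $a_x$ gives (7).

For (8), consider a step $k$ with $q_k=q$. If the run takes the given edge at this step, then $\psi_k(y)=\psi_{k+1}(Ty)$, and so
$$a_k\psi_k(y)^2\le32a_{k+1}\psi_{k+1}(y')^2+7200\cdot4^ka_k|y'-Ty|^2 .$$
If it takes the other edge, then $\psi_k(y)>0$ implies $|y'-Ty|\ge1/10$, and so $a_k\psi_k(y)^2\le100a_k|y'-Ty|^2$. Since $\sum_k(7200\cdot4^k+100)a_k<1$, summing over $k$ gives (8).

It remains to realize $D_q$ in equilibrium. In cell $q$, let one endpoint of the marked edge draw his two numbers from the joint distribution function
$$G(y)=\sqrt{y_1y_2}+\frac{D_q(y)}{\sqrt{y_1y_2}} .$$
All other numbers are drawn independently.

To see that $G$ is a distribution function, note that $\psi_k^2/\sqrt{y_1y_2}$ is a product of two continuously differentiable functions of one variable, each supported inside $(0,1)$. Each has derivative at most
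$$40\cdot2^k(10\cdot2^k)^{1/2}+\tfrac12(10\cdot2^k)^{3/2}\le150\cdot2^{3k/2}$$
in absolute value. So the density of $G$ is at least $1/4-\sum_k22500\cdot8^ka_k>0$, and both marginals are $\sqrt u$.

The other endpoint bids independently in the two copies. So the two marked prices have distribution function $G(y)\sqrt{y_1}\sqrt{y_2}=y_1y_2+D_q(y)$, as required. ∎

### 5.3 The Market

Our market contains the bidders and items of $K$ and of the cells of Lemma 5.4. The $n$ bidders of $K$ are the *core* bidders and have the lowest indices. Everyone else is an *outsider*. We add a *tester* and two *floor* bidders. We also add items called *tickets*: one *key* for each test, and two *licenses* for each core bidder.

Choose $P$ so large that, for every test, $\hat g(S)=g(S\cap J)+P|S\cap J|$ is monotone. Let $B$ be an upper bound on $\bar v$ and on all the values $|\hat g(S)|$. Let $\kappa=B/\gamma$, where $\gamma<1/2$ is a small positive rational that depends only on $K$ and is fixed at the end of the proof. The valuations are as follows.

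- The cell bidders keep their valuations.
- Each floor bidder has value $\kappa$ for every ticket he gets.
- Core bidder $i$ has value $3\kappa$ if he gets at least one of his own licenses. Otherwise his value is $v_i(S\cap M_K)$.
- If $S$ contains all $2n$ licenses and at least one key, the tester has value $(2n+1)\kappa+\max\hat g(S)$. The maximum is over the tests whose keys are in $S$. Otherwise his value is $0$.

All these valuations are monotone and computable from $x$. The numbers of bidders and items do not depend on $x$.

**Proof of Theorem 5.1, part 1.** Let the cells play the equilibrium of Lemma 5.4(b). Each core bidder bids $\kappa$ on his first license, and one floor bidder bids uniformly in $[0,\kappa]$ on it. Both floor bidders bid $\kappa$ on every other ticket. All remaining bids are zero.

The cell bidders and the floor bidders are best responding. A core bidder earns $2\kappa$. Suppose that he deviates. If he wins his second license, he earns at most $2\kappa$. Otherwise, a bid of $\kappa-t$ on the first license, with $0\le t\le\kappa$, earns at most
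$$(1-t/\kappa)(2\kappa+t)+(t/\kappa)\bar v\le2\kappa .$$
A higher bid earns less than $2\kappa$.

The tester earns $0$. Under any pure deviation he pays at least $\kappa$ for each ticket he wins, and the set of tickets he wins is independent of the cell prices. Condition on this set.

- If it lacks a license or contains no key, he earns at most $0$.
- If it contains all licenses and two or more keys, he earns at most $B-\kappa<0$.
- Otherwise he earns at most $\sup_yU_g(y)\le0$, where $g$ is the test of his key.

So this profile is an equilibrium. ∎

**Proof of Theorem 5.1, part 2.** Suppose that the machine halts, but that there is a sequence of $\epsilon$-equilibria with $\epsilon\to0$. Below, $o(1)$ refers to this sequence, and $O(\cdot)$ hides constants that depend only on $K$.

By Lemma 2.1(c), the expected amount by which a ticket sells below $\kappa$, or a cell item below $P$, is $o(1)$. By Lemma 2.1(a), the floor bidders' expected payments in excess of $\kappa$ per ticket are $o(1)$. Also, a bidder with no value for an item pays $o(1)$ for it in expectation. If that item is a ticket or a cell item, he therefore wins it with probability $o(1)$.

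Let $\mathrm{Full}$ be the event that the tester wins all licenses and some key. Passing to a subsequence, assume that $\Pr[\mathrm{Full}]\to\eta$.

**Case $\eta=0$.** We show that the limiting prices pass all the tests.

The tester's expected value is $o(1)$, and hence so are his expected payments. So he wins a ticket or a cell item with probability $o(1)$. In particular, the price of each key tends to $\kappa$ in probability.

The same holds for the licenses. Let $p_1,p_2$ be the prices of the licenses of core bidder $i$, and let $r_k=E[(p_k-\kappa)^+;\ i\text{ wins license }k]$. His value minus $\kappa$ per license won is at most $2\kappa$, so his utility is at most $2\kappa-r_1-r_2+o(1)$. Let him raise his bid on the first license to $\kappa+t$ and bid zero on everything else. He then earns at least $2\kappa-t-r_1-o(1)$. As $t>0$ is arbitrary, $r_2=o(1)$, and by symmetry $r_1=o(1)$.

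Now consider the cells. With probability $1-o(1)$, every edge is won by one of its endpoints, and its price is the larger of their bids. In each copy, at most one bidder gets all three of his edges. Every bidder's utility is at least $-\epsilon$, so the expected sum of the net prices in a cell is at most $6+o(1)$.

Along a subsequence, the net prices therefore converge in distribution to a vector $p\ge0$ with independent cells. By Fatou's lemma, $p$ is admissible.

Fix a test $g$, and a point $y\ge0$ at which the marginal distribution functions of $p$ are continuous. Let the tester bid $\kappa+t$ on all licenses and on the key of $g$. Let him bid $P+y_j$ on each $j\in J$, and zero elsewhere. He earns at least $U_g(y)-(2n+1)t-o(1)$, while his equilibrium utility is $o(1)$. Hence $U_g(y)\le0$. By right-continuity, this holds for all $y\ge0$. So $p$ passes every test, contradicting Lemma 5.4(a).

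**Case $\eta>0$.** We extract an approximate equilibrium of $K$ with the dummy, in three steps. Let $X_i$ be the event that core bidder $i$ wins neither of his licenses. His bids on $M_K$ bring him value only on this event.

*Step 1: each $X_i$ nearly equals $\mathrm{Full}$.* Let $\mathrm{Part}$ be the event that the tester wins some ticket but $\mathrm{Full}$ fails. His value minus $\kappa$ per ticket won is at most $B$ on $\mathrm{Full}$, and at most $-\kappa$ on $\mathrm{Part}$. So
$$\Pr[\mathrm{Part}]\le\gamma\eta+o(1).$$

Let $Y_i$ be the event that neither $i$ nor the tester wins a license of $i$. Fix a small $t>0$. We may ignore the event, of probability $o(1)$, that some other bidder wins one of these licenses at a price of at least $\kappa+t$. Then on $Y_i$ both of $i$'s license bids are below $\kappa+t$.

Whenever both bids are below $\kappa+t$, let $i$ replace them by $(\kappa+t,0)$. The effect depends on how many of his two licenses the tester was winning.

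- If none, $i$ now wins the first license. On $Y_i$ he gains at least $2\kappa-\bar v-t\ge\kappa-t$. On the rest of this event he loses at most $t+o(1)$ in expectation.
- If both, $i$ is not hurt.
- If exactly one, then $\mathrm{Part}$ holds, and $i$ loses at most $3\kappa$.

As $t$ is arbitrary, $\Pr[Y_i]\le3\Pr[\mathrm{Part}]+o(1)$. Since $\mathrm{Full}\subseteq X_i\subseteq\mathrm{Full}\cup\mathrm{Part}\cup Y_i$,
$$\Pr[X_i\,\triangle\,\mathrm{Full}]\le4\gamma\eta+o(1).\tag{10}$$

*Step 2: this event is nearly independent of the core bids.* Let $\omega$ consist of the outsiders' bids and the tie-breaking orders of the licenses. Define $X_i'$ like $X_i$, but after deleting the other core bidders' bids on $i$'s licenses. Deleting a losing bid does not change the winner, so $\Pr[X_i\triangle X_i']=o(1)$.

Given $\omega$, the events $X_1'$ and $X_2'$ are independent. Let $Z$ be the event that $\Pr[X_2'\mid\omega]\ge1/2$. Conditioning on $\omega$ gives $\Pr[Z\triangle X_1']\le2\Pr[X_1'\triangle X_2']$. Together with (10), for every $i$,
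$$\Pr[Z\triangle X_i]=O(\gamma\eta)+o(1).$$
For small $\gamma$, the probability $\lambda=\Pr[Z]$ eventually lies in $[\eta/2,2\eta]$. The event $Z$ is independent of the core bids and of the orders on $M_K$.

Let $S_i$ be the set that $i$ wins in $M_K$, and define
$$V_i=E[v_i(S_i);Z]-E[\text{payments of }i\text{ on }M_K].$$
Changing bids on $M_K$ does not affect $X_i$. So no core bidder can increase $V_i$ by more than $O(\gamma\eta)+o(1)$ through such a change.

*Step 3: the outsiders can be replaced by the dummy.* Outsiders have no value for $M_K$, so they pay $o(1)$ there. Their losing bids may still deter deviations, and may be correlated with $Z$. We therefore replace them by a fixed bid.

For $j\in M_K$, let $b_j^{\max}$ be the highest core bid on $j$. Choose $\theta_j\ge0$ with
$$\Pr[b^{\max}_j<\theta_j]\le\gamma\le\Pr[b^{\max}_j\le\theta_j].$$
Consider the market $K$ with valuations $\lambda v_i$, in which the core bidders keep their bids on $M_K$ and the dummy bids $\theta$. Let $\hat V_i$ be the utility of $i$ in this market. We compare it with $V_i$.

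*At the given bids,* $V_i\le\hat V_i+O(\gamma\eta)+o(1)$. Indeed, removing the outsiders from $M_K$ only enlarges $S_i$, and it raises $i$'s payments by at most what the outsiders paid. It also makes $S_i$ independent of $Z$. Adding the dummy then takes away each item with probability at most $\gamma$, and does not raise $i$'s payments.

*For a deviation* $b'$ in the market with the dummy, put $t=\gamma\eta$ and define a deviation $b''$ in the real market by
$$b''_j=\begin{cases}\max(b_j',t)&\text{if }\theta_j<t,\\ b_j'&\text{if }\theta_j\ge t\text{ and }b_j'\ge\theta_j,\\ 0&\text{otherwise.}\end{cases}$$
For each item, $i$ pays at most $t$ more with $b''$ than with $b'$. Every item that he wins with $b'$ he also wins with $b''$, unless the outsiders would beat a bid of $\max(\theta_j,t)$ on it.

Let $\pi$ be the probability that they would. With probability at least $\gamma$, independently of the outsiders' bids, no core bid on $j$ exceeds $\theta_j$. So in equilibrium the outsiders win $j$, at a price of at least $t$, with probability at least $\pi\gamma/n^*$. (Under the priority rule, beating a core bid means bidding strictly more. Under the uniform rule, every highest bidder wins with probability at least $1/n^*$.) Hence $\pi=o(1)$, and
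$$V_i(b'')\ge\hat V_i(b')-O(\gamma\eta)-o(1),$$
uniformly in $b'$.

So no core bidder gains more than $O(\gamma\eta)+o(1)$ by deviating in the market with the dummy.

The dummy himself can gain at most his expected payment, which is at most $\gamma\sum_j\theta_j$. We have $(1-\gamma)\theta_j\le E[b_j^{\max}]$. The expected total price of $M_K$ is at most $\bar v\sum_i\Pr[X_i]+o(1)=O(\eta)+o(1)$, since every bidder could bid zero there. So the dummy also gains at most $O(\gamma\eta)+o(1)$.

Dividing all bids by $\lambda$, we obtain an $(O(\gamma)+o(1))$-equilibrium of $K$ with the dummy. Choose $\gamma$ so that the $O(\gamma)$ term is below $\epsilon_0/2$. This choice depends only on $K$, and it contradicts Proposition 4.3. ∎
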